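\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{dfn}[teo]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\Q}{\mathbb{Q}}
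\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}}

\begin{document}

\title[Inductive Feit condition in arbitrary rank]
{The inductive Feit condition for linear, unitary and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inductive Feit condition for the simple linear, unitary and symplectic groups of arbitrary rank, apart from $\Sp_4(2^f)$ with $f\geq3$ and four groups with exceptional Schur multiplier. We also show that the condition is false for $\Sp_4(2^f)$, $f\geq 3$, and for $\mathrm{P}\Omega_8^+(q)$, $q\geq 8$.
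\end{abstract}

\maketitle

\section{Introduction}

The values of an irreducible complex character $\chi$ of a finite group generate a subfield $\Q(\chi)$ of a cyclotomic field. The least $n$ with $\Q(\chi)\subseteq\Q(e^{2\pi i/n})$ is the conductor $c(\chi)$. The following problem goes back to W. Feit.

\begin{conj}[Feit]
For every finite group $G$ and every $\chi\in\Irr(G)$, some element of $G$ has order $c(\chi)$.
\end{conj}

This holds for solvable groups (see the introduction of \cite{BKNT}), and B. Zhang \cite{Zh} recently proved it when $c(\chi)$ has at most six prime divisors. R. Boltje, A. Kleshchev, G. Navarro and P. H. Tiep \cite{BKNT} showed that it holds for $G$ if all simple groups involved in $G$ satisfy the \emph{inductive Feit condition}, and they posed the task of verifying this condition for every simple group. They did so for the alternating, sporadic and small Ree groups, and for part of the family $\PSL_2(q)$. C. Tapp \cite{Tapp} finished $\PSL_2(q)$ and added the Suzuki groups. As far as we know, no family of Lie rank greater than one has been treated. We go from $\PSL_2(q)$ to arbitrary rank.

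\begin{thmA}
Let $S$ be a simple group $\PSL_n(q)$ or $\PSU_n(q)$, other than $\PSL_3(4)$, $\PSU_4(3)$ and $\PSU_6(2)$. Then the inductive Feit condition holds for $S$.
\end{thmA}

In particular, the condition is now known for all simple groups of Lie rank one. For symplectic groups the answer is different.

\begin{thmB}
Let $S=\PSp_{2n}(q)$ be simple, with $n\geq2$ and $S\neq\Sp_6(2)$. The inductive Feit condition holds for $S$ if and only if $S$ is not $\Sp_4(2^f)$ with $f\geq3$.
\end{thmB}

So it is not true that all simple groups satisfy the condition, as is assumed for instance in Theorem E of \cite{HNT}. In fact there are counterexamples in every characteristic.

\begin{thmC}
Let $q\geq8$, and let $S$ be $\mathrm{P}\Omega_8^+(q)$, or $\Sp_4(q)$ with $q$ even. The universal covering group $X$ of $S$ has an irreducible character $\chi$ such that $\Q(\chi)\neq\Q(\mu)$ for every proper self-normalizing intravariant subgroup $U$ of $X$ and every $\mu\in\Irr(U)$. Hence the inductive Feit condition fails for $S$.
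\end{thmC}

These characters do not contradict Feit's conjecture itself. The four groups omitted from Theorems A and B have exceptional Schur multipliers, and we do not decide the condition for them.

The main tool is Theorem \ref{lusztig}, which shows that Lusztig induction preserves the relevant cohomology for the whole Galois group. It rests on work of Bonnaf\'e, Dat and Rouquier \cite{BR1,BDR} and on Digne's restriction of scalars \cite{Di}, which Ruhstorfer \cite{Ru} first combined in order to treat group automorphisms. Generalized Gelfand--Graev characters are used in the spirit of Cabanes and Sp\"ath \cite{CS}. The link between Frobenius eigenvalues and fields of values of extensions is known for unipotent characters (see \cite{DM} and Section 7 of \cite{RSST}), and the use of odd multiplicities in Lemma \ref{cusp} comes from Lusztig \cite{Lu}.

\section{General results}

Throughout, $K=\Q^{ab}$ and $\cG=\Gal(K/\Q)$, and groups act on the right. We use \cite{Is} for character theory and \cite{GM} for Deligne--Lusztig theory.

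\subsection{The inductive condition.}
Let $X\trianglelefteq\Sigma$, $\Sigma=X\Delta$, $U=X\cap\Delta$ and $\Cen_\Sigma(X)\leq\Delta$. Let $\chi\in\Irr(X)$ have a $\Sigma$-stable $\cG$-orbit, and let $\mu\in\Irr(U)$ satisfy $(\Delta\times\cG)_\chi=(\Delta\times\cG)_\mu$. Following \cite{NSV,BKNT}, one writes $(\Sigma,X,\chi)_\cG\succeq_{\mathbf c}(\Delta,U,\mu)_\cG$ if there are projective representations $\cP$ of $\Sigma_\chi$ and $\cP'$ of $\Delta_\chi$ over $K$, associated with $\chi$ and $\mu$, such that:
\begin{itemize}
\item their factor sets consist of roots of unity and agree on $\Delta_\chi$;
\item each element of $\Cen_\Sigma(X)$ acts by the same scalar in both;
\item for $(g,\sigma)\in(\Delta\times\cG)_\chi$, one and the same function $\nu$ on $\Sigma_\chi/X=\Delta_\chi/U$ satisfies $\cP^{g\sigma}\sim\nu\cP$ and $\cP'^{g\sigma}\sim\nu\cP'$, where $\cP^{g\sigma}(x)=\cP(gxg^{-1})^\sigma$.
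\end{itemize}
A subgroup of $X$ is \textbf{intravariant} if its conjugacy class is $\Aut(X)$-stable.

\begin{dfn}[Definition 3.1 of \cite{BKNT}]\label{IFC}
Let $X$ be the universal covering group of a non-abelian simple group $S$. The \textbf{inductive Feit condition} holds for $\chi\in\Irr(X)$ if there are $U<X$ and $\mu\in\Irr(U)$ such that, with $\Gamma=\Aut(X)_U$,
\begin{itemize}
\item[(i)] $U$ is self-normalizing and intravariant;
\item[(ii)] $\chi$ and $\mu$ have the same stabilizer in $\Gamma\times\cG$;
\item[(iii)] $(X\rtimes\Gamma_{\chi^\cG},X,\chi)_\cG\succeq_{\mathbf c}(U\rtimes\Gamma_{\chi^\cG},U,\mu)_\cG$, where $\Gamma_{\chi^\cG}$ is the stabilizer of the $\cG$-orbit of $\chi$.
\end{itemize}
It holds for $S$ if it holds for all $\chi\in\Irr(X)$.
\end{dfn}

The next result combines Lemma 2.5 and Theorems 2.6 and 2.11 of \cite{BKNT}.

\begin{teo}\label{known}
Assume (i) and (ii). Let $X\trianglelefteq\Sigma$, and suppose that $\Delta=\N_\Sigma(U)$ induces $\Gamma_{\chi^\cG}$ on $X$. Then (iii) follows from $(\Sigma,X,\chi)_\cG\succeq_{\mathbf c}(\Delta,U,\mu)_\cG$. This relation holds if $[\chi_U,\mu]=1$. It also holds if $\chi$ and $\mu$ have extensions to $\Sigma_\chi$ and $\Delta_\chi$ which lie over the same character of $\Cen_\Sigma(X)$, and which every element of $(\Delta\times\cG)_\chi$ multiplies by the same linear character of $\Sigma_\chi/X$.
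\end{teo}

\subsection{The groups.}
Let $q=p^f$, and let $\alpha$ raise matrix entries to the $p$-th power. We have two setups.

\textbf{Setup A:} $\bG=\GL_n(\overline\F_p)$ with $n\geq3$, and $\tau(g)=Q^{-1}g^{-t}Q$. Here $Q\in\GL_n(p)$ is a symmetric or alternating matrix which we are free to choose. We take $F=\alpha^f$ and $\epsilon=1$, or $F=\alpha^f\tau$ and $\epsilon=-1$, so that $\bG^F=\GL_n^\epsilon(q)$.

\textbf{Setup C:} $\bG=\CSp_{2n}(\overline\F_p)$ with $n\geq2$, $\tau=1$ and $F=\alpha^f$.

Groups of $F$-fixed points are written in ordinary type, so $G=\bG^F$. Put
$$X=[\bG,\bG]^F,\qquad D=\langle\alpha,\tau\rangle\leq\Aut(G),\qquad\Sigma=G\rtimes D.$$
Whenever we refer to Definition \ref{IFC} in these setups, and also in Lemma \ref{selfnorm}, we assume that $X$ is the universal cover of a simple group and that $X\neq\Sp_4(2^f)$. Then $\Sigma$ induces $\Aut(X)$ and $\Cen_\Sigma(X)=\Z(G)$.

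The group $G/X$ is cyclic. Let
$$\Lambda=\Irr(G/X),\qquad \cA=\Lambda\rtimes(\Sigma\times\cG),\qquad \cD=\Lambda\rtimes(D\times\cG),$$
so that $\cA=G\rtimes\cD$. We write $\sigma_b$ for the image of $b\in\cA$ in $\cG$. The group $\cA$ acts on the ring $KG$: the group $\Sigma$ acts by conjugation, $\cG$ acts on the coefficients, and $\lambda\in\Lambda$ sends $x\in G$ to $\lambda(x)^{-1}x$. Hence $\cA$ permutes the \textbf{pairs} $(V,\varphi)$ with $V\leq G$ and $\varphi\in\Irr(V)$, and $\varphi^\lambda=\lambda\varphi$. Through $\Sigma$, it also permutes the closed $F$-stable subgroups of $\bG$.

In Setup A, let $\iota\in\cD$ be the product of $\tau$ and complex conjugation. It is central in $\cD$.

\subsection{The cohomology class of a pair.}
Suppose that $\cB\leq\cA$ fixes the pair $(V,\varphi)$ and that $\cB\cap G\leq V$. Let $E$ be the image of $\cB$ in $\cD$, and let $\rho:KV\to\End_K(M)$ afford $\varphi$. An \textbf{operator} for $b\in\cB$ is a $\sigma_b$-semilinear bijection $J$ of $M$ with $J^{-1}\rho(x)J=\rho(x^b)$ for all $x\in KV$. Operators exist and are unique up to scalars.

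The subgroup $K^\times G$ of $(KG)^\times$ is $\cD$-stable. Let $\hat\cB$ be the preimage of $\cB$ in $K^\times G\rtimes\cD$. Consider the group of all $(b,J)$, where $b\in\hat\cB$ and $J$ is an operator for the image of $b$. Its quotient by the normal subgroup $\{(v,\rho(v)):v\in K^\times(\cB\cap G)\}$ is an extension of $E$ by $K^\times$. We denote the class of this extension by
$$[\varphi]\in H^2(E,K^\times),$$
where $E$ is regarded as an abstract group. Replacing $\cB$ by a subgroup restricts the class. We write $[\varphi]\approx[\varphi']$ if $[\varphi][\varphi']^{-1}$ is inflated from the image of $E$ in $\cG$.

\begin{lem}\label{classes}
Let $\cB$ fix the pairs $(V,\varphi)$ and $(V',\varphi')$, with $\cB\cap G\leq V\cap V'$. Let $\cB_0$ be the kernel of $\cB\to\cG$.
\begin{itemize}
\item[(a)] If $V'\leq V$ and $[\varphi_{V'},\varphi']=1$, then $[\varphi]=[\varphi']$.
\item[(b)] Let $N$ be the simple $(KV,KV')$-bimodule belonging to $\varphi$ and $\varphi'$. Suppose that $\cB_0$ acts linearly on $N$, with $(xny)^b=x^bn^by^b$, and $n^r=r^{-1}nr$ for $r\in\cB\cap G$. Suppose also that the trace $t(x,y,b)$ of $n\mapsto xn^by$ satisfies
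$$t(x^g,y^g,b^g)=t(x,y,b)^{\sigma_g}\qquad(x\in KV,\ y\in KV',\ b\in\cB_0,\ g\in\cB).$$
Then $[\varphi]\approx[\varphi']$.
\item[(c)] In Setup A, suppose that $\iota\in E$. If $[\varphi]\approx[\varphi']$ on a subgroup $E'$ of finite odd index in $E$, then $[\varphi]\approx[\varphi']$ on $E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Restrict the operators to the unique $V'$-submodule affording $\varphi'$.

(b) Consider the group of all $(g,T)$, where $g\in\cB$ and $T$ is a $\sigma_g$-semilinear bijection of $N$ with $(xny)T=x^g(nT)y^g$. Its quotient by $\{(r,\,n\mapsto r^{-1}nr):r\in\cB\cap G\}$ is an extension representing the quotient of the two classes. The given action $b\mapsto T_b$ splits this extension over the kernel $E_0$ of $E\to\cG$. A linear endomorphism of $N$ is determined by its traces against the maps $n\mapsto xny$. So the hypothesis says that $T^{-1}T_bT=T_{b^g}$. Hence the image of the splitting is normal, and the extension is the pullback of its quotient by this image.

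(c) The module $M$ has a $V$-invariant Hermitian form, unique up to a scalar. Since $\cG$ is abelian, an operator $J$ for $b$ satisfies $(mJ,m'J)=n(J)(m,m')^{\sigma_b}$ for some $n(J)\in K^\times$. Write $b\in\hat\cB$ as $\delta xz$ with $\delta\in\cD$, $x\in G$, $z\in K^\times$. Then $(b,J)\mapsto n(J)/z\bar z$ is a crossed homomorphism on our extension of $E$, and on $K^\times$ it is $u\mapsto u\bar u$. Thus $[\varphi]\overline{[\varphi]}=1$. The central element $\iota$ acts trivially on cohomology, so $\overline{[\varphi]}=[\varphi]$. Therefore $o=[\varphi][\varphi']^{-1}$ has order at most $2$, and $o$ is the corestriction of its restriction to $E'$.

It remains to see that corestriction preserves inflated classes. An inflated class on $E'$ is the restriction of an inflated class on $E'E_0$, so its corestriction to $E'E_0$ is a power of the latter. From $E'E_0$ to $E$, corestriction commutes with inflation.
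\end{proof}

We call $\tchi\in\Irr(G)$ \textbf{good} if the inductive Feit condition holds for all irreducible constituents of $\tchi_X$. This property is unchanged when $\tchi$ is multiplied by an element of $\Lambda$.

\begin{teo}\label{crit}
Let $U<X$ be self-normalizing and intravariant, and let $\tilde U=\N_G(U)$. Suppose that $\tchi\in\Irr(G)$ and $\tmu\in\Irr(\tilde U)$ lie over the same character of $\Z(G)$, that their stabilizers in $\cA$ have the same image $E$ in $\cD$, and that $[\tchi]\approx[\tmu]$ on $E$. Then $\tchi$ is good.
\end{teo}

\begin{proof}
Let $\Delta=\N_\Sigma(U)$. Then $\Sigma=X\Delta$ and $\tilde U/U\cong G/X$, and the two characters have the same stabilizer $\cB$ in $\Lambda\rtimes(\Delta\times\cG)$. Let $\rho,\rho'$ afford them on $M,M'$. By hypothesis we can choose operators $J_b,J'_b$ for $b\in\cB$ such that $J_1=1$, $J_1'=1$,
$$J_{bu}=J_b\rho(u),\qquad J'_{bu}=J'_b\rho'(u)\qquad(u\in\tilde U),$$
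and the factor sets of $J$ and $J'$ differ by $\beta(\sigma_b,\sigma_{b'})$ for a normalized cocycle $\beta$. In particular, the factor sets agree whenever one argument has trivial image in $\cG$.

The $J_\lambda$ with $\lambda\in\Lambda\cap\cB$ form a basis of $\End_X(M)$, and the $J'_\lambda$ form a basis of $\End_U(M')$. So $J_\lambda\mapsto J'_\lambda$ is an isomorphism of algebras which carries conjugation by $J_b$ to conjugation by $J'_b$. These algebras are commutative because $G/X$ is cyclic. Matching their primitive idempotents, we get a $\cB$-equivariant bijection $\chi\mapsto\mu$ from the constituents of $\tchi_X$ to those of $\tmu_U$.

The characters of $G$ over $\chi$ form one $\Lambda$-orbit, and so do those of $\tilde U$ over $\mu$. Hence an element of $\Delta\times\cG$ which fixes $\chi$ or $\mu$ lifts to $\cB$, and therefore fixes both. This proves (ii).

For $g\in(\Delta\times\cG)_\chi$ choose a lift $b(g)\in\cB$, in such a way that $b(1)=1$ and $b(gu)=b(g)u$ for $u\in U\Z(G)$. Let $\cP(g)$ and $\cP'(g)$ be the restrictions of $J_{b(g)}$ and $J'_{b(g)}$ to the submodules affording $\chi$ and $\mu$. On these submodules $J_\lambda$ and $J'_\lambda$ act by the same scalar. So the factor sets of $\cP$ and $\cP'$ agree whenever one argument lies in $\Delta_\chi$. Consequently, for $h\in\Delta_\chi$, the scalar relating $\cP(g)^{-1}\cP(h)\cP(g)$ to $\cP(h^g)$ is the same as the corresponding scalar for $\cP'$. Also, $\cP$ and $\cP'$ give the same scalars on $\Z(G)$.

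Extend $\cP$ from $\Delta_\chi$ to a projective representation of $\Sigma_\chi=X\Delta_\chi$ associated with $\chi$. By Theorem 2.1 of \cite{BKNT}, after multiplying both $\cP$ and $\cP'$ by a suitable function $\Sigma_\chi/X\to K^\times$, their factor set consists of roots of unity. Thus $(\Sigma_{\chi^\cG},X,\chi)_\cG\succeq_{\mathbf c}(\Delta_{\chi^\cG},U,\mu)_\cG$, and Theorem \ref{known} applies.
\end{proof}

\subsection{Rational characters and cyclic groups of automorphisms.}
Suppose that $D=\langle\alpha\rangle$, of order $m$. Let $\Delta\leq\Sigma$ map onto $D$ with kernel $V$, and let $\varphi\in\Irr(V)$ be rational and $\Delta$-invariant. Choose an extension $\hat\varphi$ to $\Delta$ and write $\hat\varphi^\sigma=\lambda_\sigma\hat\varphi$ with $\lambda_\sigma\in\Irr(D)$. By Hilbert's Theorem 90, there is $\gamma\in K^\times$ with $\lambda_\sigma(\alpha)=\gamma/\gamma^\sigma$ for all $\sigma\in\cG$. The element
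$$\kappa(\varphi)=\gamma^m\in\Q^\times/\Q^{\times m}$$
does not depend on the choices. Since $\gamma\bar\gamma$ is rational, $\kappa(\varphi)^2=1$. So $\kappa(\varphi)=1$ if $m$ is odd.

Clearly $\kappa$ is preserved by inflation and by irreducible restriction, and it is multiplicative on irreducible products. Two characters have the same $\kappa$ exactly when they have extensions with the same $\lambda_\sigma$. So for rational invariant characters of $G$ and $\tilde U$, Lemma \ref{classes}(b) gives
\begin{equation}\label{kappa}
\kappa(\tchi)=\kappa(\tmu)\quad\Longrightarrow\quad[\tchi]\approx[\tmu]\ \text{ on }D\times\cG.
\end{equation}

\begin{lem}\label{HC}
Let $Y$ be $\Sp_{2n}(q)$, or $\GU_n(q)$ with $Q$ the antidiagonal permutation matrix. Let $L=T\times Y_1$ be the Levi complement of a standard parabolic subgroup $P$, where $T$ is a product of groups $\GL_1$ and $Y_1$ is of the same kind as $Y$. Let $\psi=\theta\times\psi_1\in\Irr(L)$ be cuspidal, rational and $\alpha$-invariant. Then every rational irreducible constituent $\chi$ of $R_L^Y(\psi)$ is $\alpha$-invariant, and $\kappa(\chi)=\kappa(\psi)$.
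\end{lem}

\begin{proof}
Extend $\psi_1$ to $Y_1D$. This gives an extension $\hat\psi$ of $\psi$ to $LD$, which we inflate to $PD$. The relative Weyl group of $L$ is represented by signed permutation matrices centralizing $Y_1D$. Those which fix $\psi$ therefore fix $\hat\psi$, and their number modulo $L$ is the norm of $R_L^Y(\psi)$. By Mackey's formula, the norm of $\hat\psi^{YD}$ is at least that of its restriction $R_L^Y(\psi)$. So the distinct constituents of $\hat\psi^{YD}$ restrict to distinct irreducible characters. The one extending $\chi$ has the same $\lambda_\sigma$ as $\hat\psi$.
\end{proof}

\subsection{Lusztig induction.}
Let $\bH\leq\bG$ be an $F$-stable connected reductive subgroup of maximal rank, and let $\bL$ be an $F$-stable Levi subgroup of $\bH$. Let $\psi$ lie in the Lusztig series $\cE(L,s)$, where $\Cen_{\bH^*}(s)\leq\bL^*$. Then $\varphi=\pm R_\bL^\bH(\psi)$ is irreducible, and it lies over the same character of $\Z(G)$ as $\psi$.

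\begin{teo}\label{lusztig}
Suppose that $\cB\leq\cA$ stabilizes $\bH$, $\bL$ and $\psi$, and that $\cB\cap G=L$. Suppose that $\cB_1=\cB\cap\Lambda G\langle\tau\rangle$ normalizes a parabolic subgroup of $\bH$ with Levi complement $\bL$. Then $[\varphi]\approx[\psi]$ on the image of $\cB$ in $\cD$.
\end{teo}

Here $\cB_1$ acts on $\bG$ through the group $G\langle\tau\rangle$ of algebraic automorphisms. The parabolic subgroup need not be stable under $F$ or $\cB$.

\begin{proof}
We first make all of $\Sigma$ act algebraically, as in \cite{Di} and Section 5 of \cite{Ru}. Write $F=\alpha^f\tau_0$ with $\tau_0\in\{1,\tau\}$. Let $\underline\bG\cong\bG^f$ be the group of sequences $(g_i)_{i\in\mathbb Z}$ with $g_{i+f}=\tau_0(g_i)$, and give it the Frobenius map $(g_i)\mapsto(\alpha(g_{i-1}))$. The map $g\mapsto(\alpha^i(g))$ identifies $G$ with the group of fixed points. Now $\Sigma$ acts on $\underline\bG$ by algebraic automorphisms commuting with the Frobenius map, with $\alpha$ acting as the shift.

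Replace $\bH$ and $\bL$ by $\prod\alpha^i(\bH)$ and $\prod\alpha^i(\bL)$. This changes neither $\varphi$ nor the hypothesis on $s$. The group $\cB_1$ normalizes a suitable parabolic subgroup in each of the $f$ factors, and $\cB_0/\cB_1$ permutes the factors freely. Choose such a parabolic subgroup in one factor of each orbit, and take its translates. We obtain a $\cB_0$-stable parabolic subgroup $\bV\rtimes\bL$ of $\bH$. From now on $F$ denotes the new Frobenius map.

Consider
$$Y_\bV=\{g\bV\in\bH/\bV:\ g^{-1}F(g)\in\bV F(\bV)\}$$
and its $\ell$-adic cohomology with compact support, where $\ell\nmid|G|$. By Th\'eor\`eme 11.8 of \cite{BR1}, the $\psi$-isotypic part $N_\bV$ of this cohomology lies in degree $\dim Y_\bV$, and it is the simple bimodule belonging to $\varphi$ and $\psi$.

Reduction modulo $[\underline\bG,\underline\bG]$ maps $Y_\bV$ to the finite group $G/X$. Let $\lambda\in\Lambda$ act by the scalar $\lambda(c)^{-1}$ on the cohomology of the fibre over $c$. Let the elements of $\Sigma$ normalizing $\bH$, $\bL$ and $\bV$ act by transport of structure. This defines an action of $\cB_0$ on $N_\bV$ of the kind required in Lemma \ref{classes}(b). Let $t_\bV$ be its trace function.

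The Lefschetz number of an automorphism of finite order of a fibre is an integer. So for $x\in H$, $y\in L$ and $b=a\lambda\in\cB_0$ with $a\in\Sigma$, the alternating trace of $(x,y,b)$ on the whole cohomology is $\sum_c n_c\lambda(c)^{-1}$, where the integers $n_c$ depend only on $\bV,x,y,a$. We apply transport of structure to this formula and then project to the $\psi$-part. It follows that $t_\bV$ takes values in $K$, so that the action is defined over $K$, and that
\begin{equation}\label{transport}
t_{\bV^g}(x^g,y^g,b^g)=t_\bV(x,y,b)^{\sigma_g}\qquad(g\in\cB).
\end{equation}
Note that $\bV'=\bV^g$ is again $\cB_0$-stable, because $\cB_0\trianglelefteq\cB$.

Since $\Cen_{\bH^*}(s)\leq\bL^*$, Theorem 1.3 of \cite{BDR} gives an isomorphism $N_\bV\cong N_{\bV'}$. We recall its construction from Sections 6 and 7 there. Put
$$Y_{\bV,\bV'}=\{(g\bV,g'\bV'):\ g^{-1}g'\in\bV\bV',\ g'^{-1}F(g)\in\bV'F(\bV)\}.$$
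The closed subvariety where $g\bV\in Y_\bV$ is fibred in affine spaces over $Y_\bV$. Restriction followed by the trace map sends the cohomology of $Y_{\bV,\bV'}$ to that of $Y_\bV$, and this is an isomorphism on the part belonging to $\cE(L,s)$. The same holds for $Y_{\bV',F(\bV)}$ and $Y_{\bV'}$. Finally, $(u,u')\mapsto(u',F(u))$ identifies the cohomology of $Y_{\bV,\bV'}$ with that of $Y_{\bV',F(\bV)}$.

All these maps preserve the fibres over $G/X$. They also commute with every automorphism of $\bH$ which commutes with $F$ and normalizes $\bL$, $\bV$ and $\bV'$. So they commute with $\cB_0$, and $t_{\bV'}=t_\bV$. Now \eqref{transport} is the hypothesis of Lemma \ref{classes}(b).
\end{proof}

\subsection{Some self-normalizing subgroups.}
Take a direct decomposition $W_1\oplus\dots\oplus W_k$ of the natural module of $\bG$, orthogonal in Setup C, with $k\geq2$. The subgroup fixing each summand has factors $\GL(W_i)$ or $\Sp(W_i)$, which we call its \textbf{blocks}. If this subgroup is $F$-stable, then $F$ permutes the blocks.

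\begin{lem}\label{selfnorm}
Let $\bH\leq\bG$ be $F$-stable and of one of the following kinds.
\begin{itemize}
\item[(1)] $F$ fixes each block of $\bH$, and at most one block has dimension $1$.
\item[(2)] $F$ permutes the blocks of $\bH$ cyclically, and they have dimension at least $2$.
\item[(3)] (Setup A) $n$ is prime, and $F$ permutes $n$ blocks of dimension $1$ cyclically.
\item[(4)] (Setup A) $F$ fixes $n$ blocks of dimension $1$, and $q-\epsilon\geq n$.
\item[(5)] (Setup C) $\bH$ is a Levi subgroup with $H\cap X=\GL_n^{\epsilon'}(q)$, and $q-\epsilon'\geq3$.
\end{itemize}
Then $U=\N_X(\bH)$ is proper, self-normalizing and intravariant in $X$, and $\N_\Sigma(U)=\N_\Sigma(\bH)$.
\end{lem}

\begin{proof}
The $G$-class of $\bH$ is determined by the dimensions of the blocks and the action of $F$ on them, or by $\epsilon'$. So it is $\Sigma$-stable. As $G=HX$, it suffices to show that $\N_X(U)$ normalizes $\bH$.

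(1) A transvection in $U$ cannot move a summand of dimension at least $2$. So it fixes all summands, and it acts nontrivially on just one. Join two transvections of $U$ if they do not commute. The connected components correspond to the summands of dimension at least $2$, and each such summand is spanned by the images of $t-1$ for $t$ in its component. The remaining summand, if any, is the common fixed space. Hence $\N_X(U)$ permutes the summands.

(2) The last term of the derived series of $U$ is $[\bH,\bH]^F$, a quasisimple group defined over $\F_{q^k}$. The summands are pairwise non-isomorphic irreducible modules for it.

(3) By Zsigmondy's theorem, $\epsilon q$ has order $n$ modulo some prime $\ell$. Since $\ell\neq n$, the group $U$ has a normal Sylow $\ell$-subgroup. Its centralizer in $\bG$ is $\bH$.

(4) Let $T=H\cap X$ and $g\in\N_X(U)$. Then $T^g$ is abelian and normal in $U$. So its image in $U/T=S_n$ is abelian and normal, and $(w-1)^2$ annihilates $T$ for each $w$ in this image. If the image is nontrivial, then $n=3$ and it contains a $3$-cycle, or $n=4$ and it contains $(12)(34)$. Then $(w-1)^2$ is $-3w$ or $2(1-w)$, respectively. Neither annihilates $T$, since $q-\epsilon\geq4$; the case $n=q-\epsilon=3$ is excluded by our assumption on $X$. So $T^g=T$, and $\Cen_\bG(T)=\bH$.

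(5) The subgroup $R=\SL_n^{\epsilon'}(q)$ is characteristic in $U$. Indeed, it is the last term of the derived series if $n\geq3$, and it is $\mathbf O^{p'}(U)$ if $n=2$, where $p$ is odd. Let $Z=\Z(H\cap X)$, a cyclic group of order $q-\epsilon'\geq3$. Then $\Cen_X(R)$ is $Z$ if $n\geq3$, and it is dihedral of order $2|Z|$ if $n=2$. So $\N_X(U)$ normalizes $Z$, and $\Cen_\bG(Z)=\bH$.
\end{proof}

\begin{cor}\label{induce}
Let $\bH$ be as in Lemma \ref{selfnorm}. Let $\tchi\in\Irr(G)$ and $\varphi\in\Irr(H)$ lie over the same character of $\Z(G)$. Suppose that the stabilizer of $(\bH,\varphi)$ in $\cA$ meets $G$ in $H$ and maps onto $\cD_{\tchi}$, and that $[\tchi]\approx[\varphi]$. Then $\tchi$ is good.
\end{cor}

\begin{proof}
The character $\tmu$ of $\N_G(\bH)$ induced from $\varphi$ is irreducible, its stabilizer has image $\cD_{\tchi}$, and $[\tmu]=[\varphi]$ by Lemma \ref{classes}(a). Apply Theorem \ref{crit}.
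\end{proof}

\section{Inductive Feit condition for linear and unitary groups}

We work in Setup A, and begin by recalling some facts about $G=\GL_n^\epsilon(q)$.

A character $\tchi\in\cE(G,s)$ is labelled by a function $\mathbf m$ from $\overline\F_p^\times$ to partitions, invariant under $F:z\mapsto z^{\epsilon q}$. Here $|\mathbf m(z)|$ is the multiplicity of $z$ as an eigenvalue of $s$, and the trivial character has $\mathbf m(1)=(n)$. We identify both $\Lambda$ and $\Irr(\Z(G))$ with $\{z:z^{q-\epsilon}=1\}$, so that the central character of $\tchi$ is $\omega=\det s$.

An element of $\cD$ acts on labels through a map $z\mapsto\lambda z^k$, where $\lambda$ is its component in $\Lambda$ and $z\mapsto z^k$ is an automorphism of $\overline\F_p^\times$. For $\tau$ we take $k=-1$. In particular $\iota$ fixes every character.

Let $\Omega$ be the set of eigenvalues of $s$. An $F$-stable partition $\Pi$ of $\Omega$ determines, up to $G$-conjugacy, a Levi subgroup $\bL$ with one block for each part and a character $\psi\in\cE(L,s)$ with $\tchi=\pm R_\bL^\bG(\psi)$. Since $\Cen_{\bG^*}(s)\leq\bL^*$, the stabilizer of $(\bL,\psi)$ in $G$ is $L$. If $\Pi$ is stable under $\cD_{\tchi}$, then the stabilizer of $(\bL,\psi)$ in $\cA$ has image $\cD_{\tchi}$.

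Next, let $\pi$ be a partition of $n$ with $m_i$ parts equal to $i$. Choose an $F$-fixed nilpotent element $\mathsf n$ of Jordan type $\pi$ in $\mathfrak g=\mathfrak{gl}_n$. Choose an $F$-equivariant cocharacter $h$ with weights $i-1,i-3,\dots,1-i$ on each Jordan block of size $i$, for which $\mathsf n$ has weight $-2$. The pair $(h,\mathsf n)$ is unique up to $G$-conjugacy, and its centralizer in $G$ is $C=\prod_i\GL^\epsilon_{m_i}(q)$.

Let $P\leq G$ be the parabolic subgroup defined by $h$, and let $R_j=G\cap(1+\mathfrak g_{\geq j})$. If $\pi\neq(1^n)$, then $P\cap X$ is proper, self-normalizing and intravariant, and its normalizer in $G$ is $P$. The formula
$$\xi_0(1+x)=\zeta_p^{\operatorname{Tr}_{\F_q/\F_p}\tr(\mathsf nx)},\qquad \zeta_p=e^{2\pi i/p},$$
defines a linear character of $R_2$ whose stabilizer in $P$ is $CR_1$. There is a unique $\xi\in\Irr(R_1)$ over $\xi_0$. We use the following theorem of Kawanaka, valid for all $q$ (Section 3.2 of \cite{Ka}; see also \cite{CS,Ta1}):
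\begin{equation}\label{kaw}
[\tchi_{R_1},\xi]=1\quad\text{ for }\quad\pi=\pi(\tchi):=\sum_{z\in\Omega}\mathbf m(z)^t,
\end{equation}
where the transposed partitions are added part by part.

\begin{teo}\label{typeA}
Let $n\geq3$, and suppose that $X=\SL_n^\epsilon(q)$ is the universal covering group of a simple group $S$. Then $S$ satisfies the inductive Feit condition.
\end{teo}

\begin{proof}
We show that every $\tchi\in\Irr(G)$ is good. Let $E=\cD_{\tchi}$, let $d=|E\cap\Lambda|$, and let $\Omega^d=\{z^d:z\in\Omega\}$.

\claim{1} Let $\Pi$ be a partition of $\Omega$ with at least two parts, stable under $F$ and $E$. Let $E'\leq E$ have odd index. Suppose that each element of $E'\cap\Lambda$ fixes every part, and that each element of $E'\cap\Lambda\tau$ fixes at most one part. Then $\tchi$ is good.

Let $(\bL,\psi)$ belong to $\Pi$. We define a Levi subgroup $\bH\geq\bL$ as follows.
\begin{itemize}
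\item If all blocks of $\bL$ have dimension $1$ and are fixed by $F$, put $\bH=\bL$. Here $\Omega\subseteq\Lambda$, so $q-\epsilon\geq n$.
\item Otherwise, if $F$ has several orbits on the blocks, merge the blocks in each orbit. Then merge all remaining blocks of dimension $1$ into one.
\item If $F$ is transitive on the blocks, put $\bH=\bL$, unless $\bL$ is a torus and $n$ is composite. In that case merge the blocks in each orbit of $F^r$, where $r$ is the least prime divisor of $n$.
\end{itemize}
Then $\bH$ occurs in Lemma \ref{selfnorm}. With $\varphi=\pm R_\bL^\bH(\psi)$, the pair $(\bH,\varphi)$ belongs to a coarser $E$-stable partition of $\Omega$.

Let $\cB$ be the preimage of $E'$ in the stabilizer of $(\bL,\psi)$. The group $\cB_1$ acts on the cocharacter lattice $\mathbb Z^\Pi$ of $\Z(\bL)$. Its elements over $\Lambda$ act trivially. Its other elements, if any, all act as $-t$, where $t$ is an involution of $\Pi$ with at most one fixed point. So $\cB_1$ fixes a vector with distinct coordinates, and hence a parabolic subgroup $\bP$ of $\bG$ with Levi complement $\bL$.

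Theorem \ref{lusztig}, applied to $\bP\leq\bG$ and to $\bP\cap\bH\leq\bH$, gives $[\tchi]\approx[\psi]\approx[\varphi]$ on $E'$. By Lemma \ref{classes}(c) this holds on $E$, and Corollary \ref{induce} proves the claim.

\claim{2} If $\Omega^d$ is not contained in a set $\{y,-y\}$, then $\tchi$ is good.

Partition $\Omega$ into the fibres of $z\mapsto z^d$. The elements of $E\cap\Lambda\tau$, if any, all induce the same map $y\mapsto c/y$ on $\Omega^d$. If this map has two fixed points in $\Omega^d$, they are of the form $y,-y$, and we merge their fibres. The resulting partition has at least two parts. It is stable under $F$ and $E$, because $F$ commutes with $y\mapsto c/y$ and $E$ normalizes $E\cap\Lambda\tau$. So Claim 1 applies with $E'=E$.

\medskip
From now on, $y\in\Omega^d\subseteq\{y,-y\}$. Note that $\mathbf m$ is constant on the fibres of $z\mapsto z^d$. If there are two fibres and they carry the same partition, then $-1\in E\cap\Lambda$, so $d$ is even; in this case put $(e,\nu)=(2d,y^2)$. Otherwise put $(e,\nu)=(d,y)$. In both cases $e$ divides $n$, we have $\nu\in\Lambda$, and
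\begin{equation}\label{E}
E\text{ consists of the elements of $\cD$ whose maps }z\mapsto\lambda z^k\text{ satisfy }\lambda^e\nu^k=\nu .
\end{equation}

\claim{3} If $d>1$ is odd, then $\tchi$ is good.

Multiplying $\tchi$ by an element of $\Lambda$, we may assume that $\nu$ has odd order. By \eqref{E}, the group $E$ then permutes the elements of odd order of $\Lambda$, and it has an orbit of odd length on them. After multiplying $\tchi$ by a further element of odd order, we may assume that $1$ lies in this orbit. Thus $E'=E\cap(D\times\cG)$ has odd index in $E$.

Partition $\Omega$ into the fibres of $z\mapsto z^2$. There are $d$ parts, and each contains exactly one element of odd order. So inversion fixes at most one part, and Claim 1 applies.

\claim{4} If $d$ is even, then $\tchi$ is good.

Here $p$ is odd and $n$ is even, and we take $Q$ alternating. Let $\pi$ be any partition of $n$ into even parts. Using an orthogonal sum of symplectic Jordan blocks over $\F_p$, we choose $\mathsf n\in\mathfrak{sp}_n(\F_p)$ and $h$ with values in $\Sp_n$ and defined over $\F_p$. Then $D$ normalizes $C$ and $R_2$ and fixes $\xi_0$. All weights of $h$ on the natural module are odd, so $R_1=R_2$ and $h(-1)=-1$.

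For $\delta\in\cD$, let $\sigma_\delta$ raise $\zeta_p$ to the power $j(\delta)\in\F_p^\times$. Put
$$\cB_\pi=\{\delta\cdot zh(a):\ \delta\in E,\ z,a\in\overline\F_p^\times,\ a^2=j(\delta)^{-1},\ z^{\epsilon q-1}=a^{q-1}\}.$$
The last equation says that $zh(a)\in G$. So $\cB_\pi$ is a subgroup of $\cA$ which maps onto $E$, meets $G$ in $\Z(G)$, and fixes $\xi_0$.

The element $zh(a)$ determines $(z,a)$ up to a common sign, and its determinant is $z^n$. The maps $\alpha$ and $\tau$ send $(z,a)$ to $(z^p,a^p)$ and $(z^{-1},a)$. Therefore $\hat\cB_\pi$, as an extension of $E$ by $K^\times\Z(G)$, does not depend on $\pi$.

Let $\eta$ be an $E$-invariant linear character of $C$ over $\omega$. Then $\cB_\pi$ fixes the linear character $\eta\xi_0$ of $CR_2$. We may take $\sigma_b$ itself as the operator for $b$, so $[\eta\xi_0]$ is the image of the class of $\hat\cB_\pi$ under $\omega:K^\times\Z(G)\to K^\times$. We conclude that $[\eta\xi_0]$ depends on neither $\pi$ nor $\eta$.

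All parts of $\pi(\tchi)$ are divisible by $e$. By \eqref{kaw}, there is a unique $\eta$ for which $\eta\xi_0$ occurs in $\tchi$, and it occurs once. So $\eta$ is $E$-invariant, and $[\tchi]$ is the class just described.

We now choose another partition, for which $E$ is the full stabilizer of $\eta$. Let $m=n/e$. The product of the roots of $z^e=\nu$ is $-\nu$. So $\omega=\pm(-\nu)^m$, and the sign is $+$ unless $\mathbf m$ takes two different values on $\Omega$, which forces $m\geq3$.
\begin{itemize}
\item If $m\leq2$, take $\pi=(e^m)$ and $\eta=(-\nu)\circ\det$ on $C=\GL_m^\epsilon(q)$.
\item If $m\geq3$, take $\pi=(e(m-1),e)$ and $\eta=((-\nu)^{m-1},\pm\nu)$ on $C=\GL_1^\epsilon(q)^2$, with the sign chosen so that $\eta$ lies over $\omega$.
\end{itemize}
A character $\lambda\in\Lambda$ restricts to $C$ as $\lambda^e\circ\det$ or $(\lambda^{e(m-1)},\lambda^e)$, respectively. By \eqref{E}, the stabilizer of $\eta$ in $\cD$ is exactly $E$. By the Clifford correspondence, $\tmu=(\eta\xi_0)^P$ is irreducible and its stabilizer has image $E$. Moreover $[\tmu]=[\eta\xi_0]=[\tchi]$, so Theorem \ref{crit} proves the claim.

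\medskip
We are left with $d=1$. Multiplying by an element of $\Lambda$, we may assume that $\Omega\subseteq\{\pm1\}$. Then $E=D\times\cG$ and $\omega^2=1$.

\claim{5} If $\pi(\tchi)\neq(1^n)$ has a part equal to $1$, then Theorem \ref{crit} applies with $\tilde U=P$.

By \eqref{kaw}, exactly one constituent $\tmu$ of $\tchi_P$ lies over $\xi$, and it has multiplicity one. The $P$-orbit of $\xi$ is stable under $\N_\cA(P)$. So the image of the stabilizer of $\tmu$ contains $E$, and $[\tmu]=[\tchi]$.

The character $\tmu$ is induced from an extension of $\xi$ to $CR_1$. If $\lambda\tmu=\tmu$, then $\lambda$ is trivial on $C$, by Gallagher's theorem. The part $1$ gives $CX=G$, so $\lambda=1$. Hence the image of the stabilizer is exactly $E$.

\claim{6} If $\epsilon=-1$, then $\tchi$ is good.

If $\tchi$ is cuspidal, the values of $\mathbf m$ on $\Omega$ are staircase partitions $(k,k-1,\dots,1)$. They are distinct because $d=1$. So Claim 5 applies.

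Otherwise, $\tchi$ lies in the Harish-Chandra series of a cuspidal character $\psi=\theta\times\psi_1$ of $\GL_1(q^2)^r\times\GU_{n-2r}(q)$ with $r\geq1$. Its semisimple label has order at most $2$, so $\psi$ is rational and $\alpha$-invariant. No $\lambda\neq1$ fixes $\psi$, because $\GL_1(q^2)$ maps onto $G/X$. Let $\tmu$ be the inflation of $\psi$ to the standard parabolic subgroup. Then Lemma \ref{HC}, \eqref{kappa} and Theorem \ref{crit} prove the claim.

\claim{7} If $\epsilon=1$, then $\tchi$ is good.

Take $Q=1$. Let $\theta$ be the character of the diagonal torus which is trivial on the first $n_1=|\mathbf m(1)|$ coordinates and has order $2$ on each of the other $n_2$. Let $e_\theta\in\Q G$ be its idempotent. Let $e_+$ and $e_-$ be the averaging idempotents of the upper and lower unitriangular groups, and put $\mathbf e=e_\theta e_+$.

The algebra $\mathcal H=\mathbf e\Q G\mathbf e$ is the Hecke algebra of $S_{n_1}\times S_{n_2}$ with parameter $q$. Its standard generators are $T_w=\pm q\,\mathbf ew\mathbf e$, for the simple transpositions $w$ in that group. It is split over $\Q$. So $\tchi$ is afforded by $M=\mathbf e_1\Q G$ for a primitive idempotent $\mathbf e_1\in\mathcal H$.

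On $\mathbf e\Q G$ consider the maps $A:x\mapsto\alpha(x)$ and $B:x\mapsto\mathbf e\tau(x)$. They commute, $A^f=1$, and $A$ commutes with $\mathcal H$. We check that $B$ commutes with $\mathcal H$ too. This amounts to
$$e_+e_-we_-=e_+we_+e_-$$
for a simple transposition $w$. Write $e_\pm=u_\pm v_\pm$, where $v_\pm$ belong to the two root subgroups of $w$ and $u_\pm$ to the unipotent radicals of the two corresponding minimal parabolic subgroups. Then both sides equal $u_+v_+v_-v_+wu_-$. So $A$ and $B$ restrict to rational operators for $\alpha$ and $\tau$ on $M$.

The map $B^2$ is left multiplication by $e_\theta e_+w_0e_+w_0e_+$, where $w_0$ is the longest element of $S_n$. Write $w_0=w_1w_2$, where $w_1$ is the longest element of $S_{n_1}\times S_{n_2}$. Each of the $n_1n_2$ letters $w$ in a reduced word for $w_2$ moves the conjugate $\theta'$ of $\theta$ to which it is applied, and then $(e_+we_+)^2e_{\theta'}=q^{-1}e_+e_{\theta'}$. Hence
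$$B^2=q^{-n_1n_2-2\ell(w_1)}\,T_{w_1}^2 .$$
By Springer's theorem (Theorem 9.2.2 of \cite{GP}), $T_{w_1}^2$ acts on each simple $\mathcal H$-module as an integral power of $q$. So $B^2=q^k$ on $M$, and the class $[\tchi]\in H^2(D\times\cG,K^\times)$ depends only on the parity of $k$. It is trivial if $k$ is even. For the unipotent character $\chi_{(2,1)}$ of $\GL_3(q)$ we have $T_{w_1}^2=q^3$, so $k$ is odd, and the same holds for $\omega\chi_{(2,1)}$.

If $k$ is even, apply Corollary \ref{induce} with $H=\GL_1(q)\times\GL_{n-1}(q)$ and $\varphi=\omega\times1$. If $k$ is odd and $n\geq4$, apply it with $H=\GL_3(q)\times\GL_{n-3}(q)$ and $\varphi=\omega\chi_{(2,1)}\times1$. In both cases the stabilizer of $(\bH,\varphi)$ is $H\rtimes(D\times\cG)$, and $[\varphi]=[\tchi]$. If $k$ is odd and $n=3$, then $\tchi$ and $\omega\chi_{(2,1)}$ have the same stabilizer, central character and class. So the character $\tmu$ which Claim 5 attaches to $\omega\chi_{(2,1)}$ also serves for $\tchi$.
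\end{proof}

For $n=2$, Theorem A is Theorem A of \cite{Tapp}. For $n\geq3$, the groups in Theorem A not covered by Theorem \ref{typeA} are $\PSL_3(2)\cong\PSL_2(7)$, $\PSL_4(2)\cong A_8$ and $\PSU_4(2)\cong\PSp_4(3)$. The second is covered by Theorem C of \cite{BKNT}, and the third by Theorem \ref{typeC} below. This proves Theorem A.

\section{Inductive Feit condition for symplectic groups}

Let $X=\Sp_{2n}(q)$ and $G=\CSp_{2n}(q)$, where for the moment $n\geq1$. We first collect some facts about a character $\chi\in\cE(X,s)$ with $s^2=1$.

If $q$ is even, then $\chi$ is unipotent, rational and invariant under $G$ and $\alpha$. If $q$ is odd, then $\chi$ is $\alpha$-invariant by \cite{Ta2}, and $\Q(\chi)\subseteq\Q(\sqrt{p^*})$ with $p^*=(-1)^{(p-1)/2}p$, by Theorem B of \cite{ST}. By the description of the conjugacy classes in \cite{Wa}, raising the unipotent part of an element to a power $k$ prime to $p$ has the same effect on its class as conjugating by a similitude with multiplier $k$. Hence $\chi$ is rational if $f$ is even or if $\chi$ is $G$-invariant. Otherwise, the Galois automorphisms moving $\sqrt{p^*}$ interchange the two $G$-conjugates of $\chi$.

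Suppose that $\chi$ is cuspidal. Then $\Cen^\circ(s)=\SO_{2a}\times\SO_{2(n-a)+1}$ has a cuspidal unipotent character, which is unique. This forces $n-a$ to be even, $a$ to be a square, and the first factor to have type $(-1)^a$. Each series $\cE(G,\tilde s)$ over $s$ contains exactly one cuspidal character. This character is therefore fixed by all $\lambda\in\Lambda$ which preserve the series. If $s\neq1$, there is such a $\lambda\neq1$, because $\Cen(s)$ is disconnected. So a cuspidal $\chi$ is $G$-invariant only if $s=1$.

\begin{lem}\label{cusp}
Let $f$ be even and let $\chi\in\cE(X,s)$ with $s^2=1$. Suppose that $\chi$ lies in a Harish-Chandra series with Levi subgroup $\GL_1(q)^{n-j}\times\Sp_{2j}(q)$. Then $\kappa(\chi)=\pm q^{j/2}$ and $\chi(-1)=(-1)^j\chi(1)$.
\end{lem}

\begin{proof}
As $-1$ is a square in $\F_q$, Lemma \ref{HC} allows us to assume that $\chi$ is cuspidal, so $j=n$. For odd $q$, the sign $\chi(-1)/\chi(1)$ is the spinor norm of $s$. Since $q\equiv1\bmod4$, this is the type $(-1)^a=(-1)^n$ of its $(-1)$-eigenspace. For even $q$, the integer $n$ is even. It remains to find $\kappa(\chi)$.

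A cuspidal unipotent character of a special orthogonal group has multiplicity $\pm1$ in some Deligne--Lusztig character (compare \cite{Lu}). This follows from Asai's formula, Theorem 4.6.9 of \cite{GM}, since removing the unique longest cohook of a cuspidal symbol leaves a cuspidal symbol. By the Jordan decomposition for $G$ and the remarks above, $\chi$ also has multiplicity $\pm1$ in some Deligne--Lusztig character of $X$.

Choose a shortest word $\mathbf w$ in the simple reflections such that $\chi$ has odd multiplicity in $R_w(\theta)$ for some $\theta$, where $w$ is the product of $\mathbf w$. Then $\theta^2=1$. Since $\chi$ is cuspidal, $w$ is elliptic, so the length $l$ of $\mathbf w$ satisfies $l\equiv n\bmod2$.

Let $\overline Y$ be the compactification of the Deligne--Lusztig variety $Y(\mathbf w)$ from Th\'eor\`eme 1.2 of \cite{BR2}, that is, the normalization in $Y(\mathbf w)$ of the Bott--Samelson--Demazure--Hansen compactification of $Y(\mathbf w)/T_w$. It is projective and rationally smooth of dimension $l$, and $X\times T_w$ acts on it. Its boundary is stratified by quotients of the varieties $Y(\mathbf x)$, for proper subwords $\mathbf x$, by subgroups of the tori $T_x$. It is defined over $\F_p$, so $\alpha$ acts on it, with $\alpha^f=F$. This action fixes $\theta$.

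Let $N^i$ be the multiplicity space of $\chi\times\theta$ in $H^i(\overline Y)$. By the choice of $\mathbf w$, the integer $m=\sum(-1)^i\dim N^i$ is odd. Since $\chi$ and $\theta$ are real, Poincar\'e duality pairs $N^i$ with $N^{2l-i}$. Therefore
$$\prod_i\det(F\mid N^i)^{(-1)^i}=\pm q^{lm/2}.$$

Let $\hat\rho$ afford an extension of $\chi$ to $XD$, and put $J=\gamma\hat\rho(\alpha)$, with $\gamma$ as in the definition of $\kappa$. Then $J^f=\gamma^f$, and all the traces $\tr(\hat\rho(x)J^k)$ with $x\in X$ are rational. For each $k$, one of them is nonzero. On the $(\chi\times\theta)$-part of $H^i(\overline Y)$, the map $\alpha$ acts as $J^{\pm1}\otimes J_i$, where the sign depends only on conventions.

The Lefschetz numbers of $(x,t)\alpha^k$ are integers for $k\geq1$. Hence $\sum(-1)^i\tr(J_i^k)$ is rational for all $k\geq1$. So the rational function $\prod\det(1-uJ_i)^{(-1)^i}$ of $u$ is defined over $\Q$, and $r=\prod\det(J_i)^{(-1)^i}$ lies in $\Q^\times$. We obtain $(\gamma^f)^{\pm m}r^f=\pm q^{lm/2}$. As $m$ is odd, $\kappa(\chi)^2=1$ and $q$ is an $f$-th power, we conclude that $\kappa(\chi)=\pm q^{n/2}$.
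\end{proof}

We need one more subgroup. Let $f$ be even and $n\geq2$. Let $U_0$ be the normalizer in $\Sp_2(q)$ of a torus $T_0$ of order $q+1$, and put
$$U_1=U_0\times\Sp_{2n-2}(q).$$
The natural module is the sum of two irreducible $U_1$-modules on which $U_1$ induces groups of different orders. Since $U_0$ is self-normalizing in $\Sp_2(q)$, it follows that $U_1$ is self-normalizing in $X$. Its class is $\Sigma$-stable.

Let $\operatorname{sgn}$ be the linear character of $\N_G(U_1)$ which records whether an element centralizes or inverts $T_0$. It is trivial on $\Z(G)$. Some element $a\in X\alpha$ normalizes $U_1$ and acts on $T_0$ as the $p$-th power. Then $a^f$ inverts $T_0$, so an extension of $\operatorname{sgn}$ takes $a$ to an $f$-th root of $-1$. Thus $\kappa(\operatorname{sgn})=-1$.

\begin{teo}\label{typeC}
Let $S=\PSp_{2n}(q)$ with $n\geq2$, where $S$ is neither $\Sp_4(2^f)$ nor $\Sp_6(2)$. Then $S$ satisfies the inductive Feit condition.
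\end{teo}

\begin{proof}
We work in Setup C. Let $\chi\in\cE(X,s)$, and let $\tchi\in\Irr(G)$ lie over $\chi$.

\claim{1} If $s^2\neq1$, then $\tchi$ is good.

Let $\bL$ be the Levi subgroup of $\bG$ with one general linear factor for each pair $\{z,z^{-1}\}$ of eigenvalues of $s$ with $z^2\neq1$, and with a factor $\CSp_{2b}$ for the remaining eigenvalues. Then $\tchi=\pm R_\bL^\bG(\psi)$ with $\psi$ in a series over $s$, and $\tchi$ determines $(\bL,\psi)$ up to $G$-conjugacy. So the stabilizer $\cB$ of this pair in $\cA$ has image $\cD_{\tchi}$.

The whole centralizer of $s$ in $\SO_{2n+1}$ lies in the image of $\bL^*$, and $\Lambda$ does not change $s$. Hence $\cB_1\leq\Lambda L$. So the hypothesis on parabolic subgroups in Theorem \ref{lusztig} holds trivially.

If there is just one general linear factor and $b=0$, put $\bH=\bL$. This is of kind (5) in Lemma \ref{selfnorm}, since $z^{q-\epsilon'}=1\neq z^2$. Otherwise the factors of $\bL$ define an orthogonal decomposition of the natural module with at least two summands. If $F$ permutes them transitively, let $\bH$ have these blocks. If not, let $\bH$ have one block for each $F$-orbit. Then $\bH$ is of kind (2) or (1).

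In all cases $\bH$ is $\cB$-stable, $\bL$ is a Levi subgroup of $\bH$, and $\varphi=\pm R_\bL^\bH(\psi)$ is irreducible. The series of $\varphi$ determines $\bL$ and the series of $\psi$ up to $H$-conjugacy, by the same rule on eigenvalues, and $R_\bL^\bH$ is injective on that series. So the stabilizer of $(\bH,\varphi)$ is $H\cB$. Theorem \ref{lusztig} gives $[\tchi]\approx[\psi]\approx[\varphi]$, and Corollary \ref{induce} proves the claim.

\medskip
From now on $s^2=1$. Let $\chi$ lie in the Harish-Chandra series of the cuspidal character $\psi=\theta\times\psi_1$ of $\GL_1(q)^{n-j}\times\Sp_{2j}(q)$.

\claim{2} If $\chi$ is $G$-invariant, then the condition holds for $\chi$.

In this case $\psi_1$ is invariant under $\CSp_{2j}(q)$, so it is unipotent. Let $\tilde\psi_1$ be its unipotent extension, and choose the extension $\tchi$ of $\chi$ in the Harish-Chandra series of $\tilde\psi=\theta\times\tilde\psi_1$. The semisimple label of $\tchi$ has order at most $2$, so the Deligne--Lusztig characters in its series are fixed by $D\times\cG$. The irreducible characters of $G$ are determined by their multiplicities in Deligne--Lusztig characters (Theorem 15.8 of \cite{CE}). As $\tchi_X$ is irreducible, it follows that $\cD_{\tchi}=D\times\cG$.

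If $j<n$, let $\tmu$ be the inflation of $\tilde\psi$ to the standard parabolic subgroup. It is rational and $\alpha$-invariant, and it restricts irreducibly to the parabolic subgroup of $X$. So its stabilizer also has image $D\times\cG$. By Lemma \ref{HC}, $\kappa(\tchi)=\kappa(\chi)=\kappa(\psi)=\kappa(\tmu)$.

If $j=n$, then $\tchi$ is unipotent and $n$ is even. So $\kappa(\tchi)=1$, or $f$ is even and $\kappa(\tchi)=-1$, by Lemma \ref{cusp}. Accordingly, let $\tmu$ be the trivial character of a Borel subgroup or the character $\operatorname{sgn}$. In each case \eqref{kappa} and Theorem \ref{crit} prove the claim.

\claim{3} If $\chi$ is not $G$-invariant, then the condition holds for $\chi$.

Here $q$ is odd. The Weil characters of $\Sp_{2n-2}(q)$, of degrees $(q^{n-1}\pm1)/2$, lie in series labelled by involutions and are moved by the diagonal automorphism. The two degrees have different central characters. Let $\mu_1$ be a Weil character with the same central character as $\chi$.

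Let $P<X$ be the standard parabolic subgroup with Levi complement $\GL_1(q)\times\Sp_{2n-2}(q)$. We shall take $(U,\mu)$ to be $(P,1\times\mu_1)$ or, for even $f$, possibly $(U_1,\operatorname{sgn}\times\mu_1)$. By the facts at the beginning of this section, either pair satisfies (i) and (ii) of Definition \ref{IFC}.

Suppose that $f$ is even. Then $\chi$ is rational, and $XD$ induces the stabilizer of $\chi$ in $\Aut(X)$. By Lemma \ref{cusp}, $\kappa(\chi)=\pm\kappa(\mu_1)$. So one of our two pairs has $\kappa(\mu)=\kappa(\chi)$. As $\Cen_{XD}(X)=\Z(X)$, Theorem \ref{known} applies to the group $XD$.

Suppose that $f$ is odd, and take $U=P$. Let $t\in\CSp_{2n}(p)$ be diagonal with non-square multiplier. It commutes with $\alpha$, and $G=X\Z(G)\langle t\rangle$. The abelian group $(\langle t\rangle\times\cG)_\chi$ permutes the $f$ extensions of $\chi$ to $XD$. It contains an element over complex conjugation. This element inverts $\Irr(D)$, so it fixes exactly one extension $\hat\chi$. Hence the whole group fixes $\hat\chi$. In the same way it fixes an extension $\hat\mu$ of $\mu$ to $PD$.

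Extend the common central character to a character $\omega$ of $\Z(G)$ of $2$-power order. It is $\alpha$-invariant because $f$ is odd. The characters $\hat\chi\omega$ of $\Sigma_\chi=X\Z(G)D$ and $\hat\mu\omega$ of $P\Z(G)D$ are both multiplied by $\omega^\sigma\omega^{-1}$ under any $(t^i,\sigma)$ fixing $\chi$. So Theorem \ref{known} applies to $\Sigma$.
\end{proof}

Among the groups with an exceptional graph automorphism, one satisfies the condition.

\begin{teo}\label{sp44}
The group $X=\Sp_4(4)$ satisfies the inductive Feit condition.
\end{teo}

\begin{proof}
We use the character table in \cite{Atlas}. The Schur multiplier is trivial, and $\Out(X)$ is cyclic of order $4$, with $\alpha$ as its involution. The Borel subgroup $B$ and the other Sylow normalizers are self-normalizing and intravariant. Let $R=\mathbf O_2(B)$. Then $R'=\Z(R)$ is a product of two root subgroups, and $B/R'\cong A_4\times A_4$. The graph automorphism interchanges the two factors. In each case below we conclude by Theorem \ref{known}, with $\Sigma\leq\Aut(X)$.

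The characters of degrees $1,153,256$ are rational and invariant. Those of degrees $34,85,340$ are rational with stabilizer $X\langle\alpha\rangle$. All of them extend rationally to their stabilizers. For odd degree, take the extension with trivial determinant. The others occur once in $1_B^X$ or in the Gelfand--Graev character, which extend rationally to $\Aut(X)$ and to $X\langle\alpha\rangle$, respectively. We take $U=B$, with $\mu=1_B$ in the invariant case. In the other case we take for $\mu$ the character of degree $3$ of one factor $A_4$.

The characters of degrees $51,204,255$ have field of values $\Q(\sqrt5)$. The automorphism $\alpha$ acts on them as the nontrivial Galois automorphism, and the graph automorphism moves their Galois orbits. The same holds for the character $\mu$ of the Sylow $5$-normalizer $D_{10}\wr C_2$ induced from a character of degree $2$ of one factor $D_{10}$. The four characters of degree $225$ are permuted regularly by $\Out(X)$. On the elements of order $17$ they agree with the four characters of degree $4$ of the Sylow normalizer $17{:}4$, and we match them accordingly. In these cases (ii) holds, and no outer automorphism fixes $\chi$, so there is nothing more to check.

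The characters of degrees $18$ and $50$ are rational and invariant. Their values on the three classes of involutions are $-6,-6,2$ and $10,10,2$. The group $B$ permutes transitively the nine characters of $\Z(R)$ which are nontrivial on both root subgroups. Each of these occurs in $\chi$ with multiplicity $(18+12+2)/16=2$ or $(50-20+2)/16=2$. The characters of $R$ over them are non-linear. So exactly one constituent $\mu$ of $\chi_B$ lies over them, and $[\chi_B,\mu]=1$. By uniqueness, $\mu$ is fixed by $\Gamma\times\cG$.
\end{proof}

\section{Failure of the inductive Feit condition}

Let $X$ be the universal cover of $S$, and let $U<X$ be self-normalizing and intravariant. Then $\Aut(X)_U$ is a proper supplement to $S$ in $\Aut(S)$. So $U/\Z(X)\leq M\cap S$ for a maximal subgroup $M$ of $\Aut(S)$ not containing $S$. Condition (ii) of Definition \ref{IFC} implies that $\Q(\chi)=\Q(\mu)$.

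We also use the following fact. If $\sigma\in\cG$ raises the roots of unity of order $o(s)$ to the $k$-th power, then it maps $\cE(X,s)$ to $\cE(X,s^k)$.

\begin{teo}\label{failC}
Theorem C holds for $X=S=\Sp_4(q)$, where $q=2^f\geq8$.
\end{teo}

\begin{proof}
By Section 14 of \cite{As} (see Table 8.14 of \cite{BHR}), $M\cap S$ is one of
$$[q^4]{:}(q-1)^2,\quad(q\pm1)^2{:}D_8,\quad(q^2+1){:}4,\quad{}^2B_2(q),\quad\Sp_4(q_0),$$
where $q=q_0^r$ with $r$ prime. Since $q-1$ is not a power of $3$, it has a prime divisor $\ell\geq5$. Let $\ell'=3$ if $q=8$, and otherwise let $\ell'$ be a primitive prime divisor of $2^{2f}-1$. The $\ell'$-primary part of $q+1$ is greater than $3$.

None of the listed groups has an element of order $\ell\ell'$. Indeed, except for $\Sp_4(q_0)$, each has order prime to $q-1$ or to $q+1$. If $r=2$, every odd element order in $\Sp_4(q_0)$ divides $q-1$ or $q+1$. If $r$ is odd, then $|\Sp_4(q_0)|$ is prime to $\ell'$, or $q=8$ and it is prime to $\ell=7$.

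Let $s$ have eigenvalues $a^{\pm1},b^{\pm1}$, with $o(a)=q-1$ and $o(b)=q+1$, and let $\chi\in\cE(X,s)$. If $s^k$ is conjugate to $s$, then $k\equiv\pm1$ modulo $q-1$ and $k\equiv\pm1$ modulo $q+1$. So there are $\sigma,\sigma'\in\cG$ which both move $\chi$, and which fix all roots of unity of order prime to $\ell$ and $\ell'$, respectively.

Let $\mu\in\Irr(U)$. Each value of $\mu$ is fixed by $\sigma$ or by $\sigma'$. As in the classical argument of Blichfeldt and Burnside, this gives
$$\mu+\mu^{\sigma\sigma'}=\mu^\sigma+\mu^{\sigma'}.$$
Hence $\sigma$ or $\sigma'$ fixes $\mu$, and $\Q(\mu)\neq\Q(\chi)$.
\end{proof}

Theorems \ref{typeC}, \ref{sp44} and \ref{failC} prove Theorem B. The next result completes Theorem C.

\begin{teo}
Theorem C holds for $S=\mathrm P\Omega_8^+(q)$, where $q\geq8$.
\end{teo}

\begin{proof}
Let $N_1$ and $N_2$ be the odd parts of $q^2+1$ and $q^2-1$, and let $N=N_1N_2$. Since $q\geq8$, we have $N_1>25$ and $N_2>3$. Let $s$ be the image in the dual group of an element of $\SO_8^+(q)$ with eigenvalues $\zeta^{\pm q^i}$, $0\leq i\leq3$, where $o(\zeta)=N$. Let $\chi\in\cE(X,s)$, and suppose that $\Q(\chi)=\Q(\mu)$ with $\mu\in\Irr(U)$.

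Every Galois automorphism fixing the $|U|$-th roots of unity fixes $\chi$. Hence every unit modulo $N$ which is congruent to $1$ modulo $\gcd(N,|U|)$ lies in $W=\langle-1,q\rangle$, a group of order at most $8$. The image of $W$ modulo $N_1$ has order $4$, and so does its image modulo each prime divisor of $N_1$. As there are more than four units modulo $N_1$, it follows that $N_1$ divides $|U|$. At most two elements of $W$ are congruent to $1$ modulo $N_1$, while there are at least four units modulo $N_2$. So $|U|$ is not prime to $N_2$.

By \cite{Kl} (see Table 8.50 of \cite{BHR}), $M\cap S$ is among the following:
\begin{itemize}
\item a parabolic subgroup of type $A_1$ or $A_1^3$;
\item the normalizer of a subgroup of maximal rank of type $A_2^\pm(q)\times(q\mp1)^2$, $A_1(q)^4$, $(q\pm1)^4$ or $(q^2+1)^2$;
\item $G_2(q)$, $\PGL_3^\pm(q)$, $[2^9].\SL_3(2)$ or $\Omega_8^+(2)$;
\item a subfield subgroup of type $D_4(q_0)$ or ${}^3D_4(q^{1/3})$.
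\end{itemize}
The order of $D_4(q_0)$ is prime to a primitive prime divisor of $p^{4f}-1$. The order of ${}^3D_4(q^{1/3})$ is prime to the odd part of $q^{2/3}+1$, which is a nontrivial divisor of $N_1$. Also $\gcd(N_1,|\Omega_8^+(2)|)\leq25$. All the other groups have order prime to $N_1$, except for the normalizer of the torus of type $(q^2+1)^2$.

So $U/\Z(X)$ lies in this normalizer, whose order is $N_1^2$ times a power of $2$. Then $|U|$ is prime to $N_2$, a contradiction.
\end{proof}

In both proofs, $\chi$ is a Deligne--Lusztig character up to sign and $c(\chi)$ divides $o(s)$, which is the order of an element of $X$. So Feit's conjecture holds for $\chi$. The obstruction comes from graph automorphisms that move the Galois orbit of $\chi$. This suggests requiring in Definition \ref{IFC}(i) only that the class of $U$ be stable under $\Aut(X)_{\chi^\cG}$. We do not know whether all simple groups satisfy this weaker condition.

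\end{document}
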